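\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Sg{\mathbb{S}}
\def\TR{\mathbb{TR}}
\def\T{\mathcal{T}_{\mathbb{R}}}
\def\V{\mathcal{V}}
\def\bS{\mathbf{S}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the existence and the size of real tropical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which open polyhedral subsets of real tropical space can be
discarded by a single polynomial of a given ideal over the real Puiseux series.
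In particular, one polynomial per orthant does the work of the whole ideal.
We deduce a characterization of the ideals that admit a real tropical basis,
and a formula for the least size of such a basis, exact up to one element.
In $n$ variables it is always enough to add $O(2^n/n)$ polynomials to a set of
generators. This is optimal up to a factor $\log n$, and even linear ideals may
need $2^{n-o(n)}$ polynomials.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

In this article we study which ideals have a real tropical basis, and how many
polynomials such a basis needs. The notion is due to Tabera \cite{Tabera}. It
asks for a finite set of generators whose signed tropical hypersurfaces cut out
the signed tropicalization of the real points. Tabera constructed such bases for
three families: real radical zero-dimensional ideals, hypersurfaces obtained by
combinatorial patchworking, and linear ideals, where the circuits form a basis
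(see also \cite{Jurgens}). He also found a real radical ideal that has none.

Most related work deals with one orthant at a time. Speyer and Williams
\cite{SW} described the positive part of a tropical variety by initial ideals,
using a theorem of Einsiedler and Tuncel \cite{ET}. Vinzant \cite{Vinzant} and
Rose and Telek \cite{RT} gave conditions under which its points lift to real
points. Brandenburg, Loho and Sinn \cite{BLS} studied finite sets of polynomials
that cut it out. Jell, Scheiderer and Yu \cite{JSY} described the
tropicalization of any semialgebraic set by finitely many tropical inequalities
(see also \cite{BT}), but these need not come from the ideal. We know of no
earlier bound, in terms of the number $n$ of variables alone, on the number of
polynomials that must be added to the generators. In the algebraically closed
case, $n+1$ are enough for a prime ideal, by Hept and Theobald \cite{HT}.

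Our main result, Theorem~\ref{teo:main}, holds for every ideal $I$. Let $\T(I)$
be the intersection of the real tropical hypersurfaces of all its elements. Over
a fixed modulus, the sign vectors that one polynomial discards, if there are
any, form a coset in the group $\{1,-1\}^n$. We show that this is the only
obstruction: an open polyhedral set that misses $\T(I)$, and whose nonempty
fibers are cosets, is discarded by a single element of $I$.

Together with \cite{ET}, this gives a necessary and sufficient condition for the
existence of a real tropical basis (Theorem~\ref{teo:existence}), which covers
the three families above. It also turns the least number $\kappa(I)$ of elements
of $I$ that cut out $\T(I)$ into a covering number. Let $D(n)$ be the least
integer such that every subset of $\{1,-1\}^n$ is a union of at most $D(n)$
cosets. We prove that
\[D(n)\ \leq\ \max_I\kappa(I)\ \leq\ 6D(n),\]
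where the value $D(n)$ is reached by a real radical ideal with a real tropical
basis. By Cohen and Shinkar \cite{CS}, the order of $D(n)$ lies between
$2^n/(n\log n)$ and $2^n/n$. We do not close this combinatorial gap. When a real
tropical basis exists and $\mu$ is the least number of generators of $I$, the
smallest basis has $\max\{\mu,\kappa(I)\}$ elements or one more
(Theorem~\ref{teo:generators}).

Finally, some linear ideals need $2^{n-o(n)}$ polynomials, whatever their degrees
(Theorem~\ref{teo:linear}). Thus, in the worst case, Tabera's basis of circuits
is optimal up to a subexponential factor. In the algebraically closed case an
exponential lower bound holds for bases of linear forms \cite{BJSST}, but by
\cite{HT} it disappears once higher degrees are allowed.

We work over the real Puiseux series. Other real closed valued fields are
discussed in Remark~\ref{rem:fields}.

Section~\ref{sec:preliminaries} fixes the notation and constructs local
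certificates. Section~\ref{sec:basis} glues them and proves the existence
criterion. Section~\ref{sec:size} is devoted to the size of a basis, and
Section~\ref{sec:linear} to linear ideals.

\section{Preliminaries}\label{sec:preliminaries}

Let $\K$ be the field of real Puiseux series in $t$, with valuation $v$ and sign
function $s$. Put $\Sg=\{1,-1\}$ and $\TR^n=\Sg^n\times\R^n$, where $\Sg^n$ is a
discrete group. The sets $\{\sigma\}\times\R^n$ are the \textbf{orthants}. The
\textbf{fiber} of $U\subseteq\TR^n$ over $w\in\R^n$ is
$U(w)=\{\sigma\mid(\sigma,w)\in U\}$. A \textbf{coset} is a coset of any subgroup
of $\Sg^n$.

Throughout, $I$ is a nonzero ideal of $R=\K[x_1^{\pm1},\ldots,x_n^{\pm1}]$, and
$\V(I)$ is its set of zeros in $(\K^*)^n$. The \textbf{real tropicalization}
$\trop(\V(I))$ is the closure in $\TR^n$ of the image of $\V(I)$ under
$x\mapsto(s(x),v(x))$.

\begin{definition}
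A \textbf{term} is an element $m=ax^u$ with $a\in\K^*$. Its \textbf{weight} at
$w\in\R^n$ is $v_w(m)=v(a)+\langle u,w\rangle$, and its \textbf{sign} at
$\sigma\in\Sg^n$ is $s(a)\sigma^u$. For $F\in R$, let $v_w(F)$ be the least weight
of a term of $F$, with $v_w(0)=\infty$. The terms of that weight are
\textbf{initial} at $w$. Their sum, with each coefficient replaced by its
principal coefficient, is the \textbf{residue polynomial} $F_w$. The
\textbf{initial ideal} $I_w\subseteq\R[x_1^{\pm1},\ldots,x_n^{\pm1}]$ is generated
by the $F_w$ with $F\in I$.

We say that $F$ is \textbf{positive} at $(\sigma,w)$ if $F\neq0$ and all its
initial terms at $w$ have sign $1$ at $\sigma$.
\end{definition}

We use the following rules without further mention. The map $v_w$ is a valuation
on $R$. If $F$ and $G$ are positive at $(\sigma,w)$, then so are $FG$ and $F+G$,
and $v_w(F+G)=\min\{v_w(F),v_w(G)\}$. If $F$ is positive at $(\sigma,w)$ and
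$v_w(G)>v_w(F)$, then $F+G$ is positive there.

\begin{definition}
The \textbf{real tropical hypersurface} $\T(F)$ is the set of points of $\TR^n$ at
which neither $F$ nor $-F$ is positive. Put $\T(I)=\bigcap_{F\in I}\T(F)$.
Following \cite{Tabera}, a \textbf{real tropical basis} of $I$ is a finite set of
generators $F_1,\ldots,F_r$ of $I$ with $\bigcap_i\T(F_i)=\trop(\V(I))$.
\end{definition}

We always have $\trop(\V(I))\subseteq\T(I)$. In \cite{Tabera} the ideals lie in
the polynomial ring. This changes neither the existence of a basis nor the number
of polynomials needed to cut out $\T(I)$, because we may clear denominators
without changing $\T(F)$ and then append generators.

A subset of $\R^n$ is \textbf{polyhedral} if it is a finite Boolean combination of
rational halfspaces. A subset of $\TR^n$ is polyhedral if it is so in each
orthant. Our polyhedral complexes are finite and rational, they have support
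$\R^n$, and their cells are taken relatively open.

\begin{definition}
A set $U\subseteq\TR^n$ is \textbf{admissible} if it is open and polyhedral, and
each of its fibers is either empty or a coset.
\end{definition}

\begin{lemma}\label{lem:admissible}
The complement of $\T(F)$ is admissible for every $F\in R$.
\end{lemma}
\begin{proof}
We may assume $F\neq0$. The set where a given term is initial is a closed rational
polyhedron, so $\T(F)$ is closed and polyhedral. For fixed $w$, the initial terms
$a_ux^u$ have the same sign at $\sigma$ exactly when
$\sigma^{u-u'}=s(a_u/a_{u'})$ for all pairs $u,u'$. The solutions, if there are
any, form a coset.
\end{proof}

We recall some Gr\"obner theory from \cite[Sections 2.4--2.6]{MS}. Let
$J\subseteq\K[x_0,\ldots,x_n]$ be the homogenization of
$I\cap\K[x_1,\ldots,x_n]$, and give $x_0$ weight $0$ and sign $1$. Every initial
ideal $J_w\subseteq\R[x_0,\ldots,x_n]$ has the same Hilbert function as $J$. There
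is a polyhedral complex $\Sigma_I$, the Gr\"obner complex, such that $J_w$ is
constant on each cell. Moreover, for $w,u\in\R^n$ we have
$(I_w)_u=I_{w+\varepsilon u}$ for all small $\varepsilon>0$.

\begin{definition}
Let $A\subseteq\Sg^n$ and $\tau\subseteq\R^n$. A \textbf{certificate} for
$A\times\tau$ is an element $1+f+r\in I$ such that every term of $f$ has weight $0$
on $\tau$ and sign $1$ on $A$, and $v_w(r)>0$ for all $w\in\tau$. We allow $f=0$
and $r=0$.
\end{definition}

A certificate is positive on $A\times\tau$. The first half of the next proof
adapts the usual construction of tropical bases \cite{BJSST,MS}.

\begin{lemma}\label{lem:certificate}
Let $\tau$ be a cell of $\Sigma_I$.
\begin{enumerate}
\item The set $W_\tau=\{\sigma\mid(\sigma,w)\notin\T(I)\}$ does not depend on
$w\in\tau$. In particular, the closed set $\T(I)$ is polyhedral.
\item $W_\tau$ is invariant under a subgroup $H_\tau\subseteq\Sg^n$ of order
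$2^{\dim\tau}$.
\item For every coset $A\subseteq W_\tau$ there is a certificate for
$A\times\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the linear space parallel to $\tau$, and suppose that
$(\sigma,w_1)\notin\T(I)$ for some $w_1\in\tau$. We construct a certificate for
$\{\sigma\}\times\tau$, which proves (1).

Some element of $I$ is positive at $(\sigma,w_1)$. Multiply it by the square of a
monomial and homogenize it, say to degree $d$. Let $J^{(d)}$ be the degree $d$ part
of $J$, and let $E$ be the degree $d$ part of $J_w$ for $w\in\tau$. We have found a
nonzero $g\in E$ all of whose terms have sign $1$ at $\sigma$.

Choose a set $B$ of monomials of degree $d$ that is a basis modulo $E$. No nonzero
element of $J^{(d)}$ is supported on $B$, since its residue polynomial at $w_1$
would lie in $E$. As $\dim J^{(d)}=\dim E$, the set $B$ is also a basis modulo
$J^{(d)}$. So for each monomial $x^u\notin B$ of degree $d$ there are unique
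$G_u\in J^{(d)}$ and $g_u\in E$ such that $G_u-x^u$ and $g_u-x^u$ are supported on
$B$. For $w\in\tau$, the polynomial $(G_u)_w$ is a nonzero element of $E$ supported
on $B\cup\{x^u\}$. Hence $x^u$ is initial in $G_u$, and $(G_u)_w=g_u$. In
particular, the exponents of $g_u$ all define the same linear function on $L$.

Write $g=\sum_u\gamma_ug_u$ with $\gamma_u\in\R^*$. Group the indices $u$ by the
linear function they define on $L$, and let $C$ be one of the groups. Then
$g'=\sum_{u\in C}\gamma_ug_u$ is a nonzero partial sum of the terms of $g$. Take
$w_0\in\tau\cap\Q^n$ and put
\[G=\sum_{u\in C}\gamma_u\,t^{-v_{w_0}(x^u)}G_u.\]
At each $w\in\tau$ the summands have equal weights, so $G_w=g'$. Setting $x_0=1$
and dividing by an initial term, we get a certificate $1+f+r$ for
$\{\sigma\}\times\tau$.

The exponents of $f$ are orthogonal to $L$. So this is also a certificate for
$\sigma H_\tau\times\tau$, where
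\[H_\tau=\{((-1)^{z_1},\ldots,(-1)^{z_n})\mid z\in L\cap\Z^n\}.\]
Since $L\cap\Z^n$ is a direct summand of $\Z^n$, this group has order
$2^{\dim\tau}$. This proves (2).

We prove (3) by induction on $|A|$, the case $|A|=1$ being done. Split $A$ into two
cosets $A_1,A_2$ of the same subgroup. A term has constant sign on $A_1$ if and
only if it has constant sign on $A_2$. So certificates for $A_1\times\tau$ and
$A_2\times\tau$ can be written as
\[F_1=a_1+b_1+r_1,\qquad F_2=a_2-b_2+r_2.\]
Here the $r_i$ have positive weight on $\tau$, and the terms of the $a_i$ and $b_i$
have weight $0$ on $\tau$. The terms of the $a_i$ have sign $1$ on $A$, and those
of the $b_i$ have sign $1$ on $A_1$ and $-1$ on $A_2$. If some $b_i$ is zero, then
$F_i$ is a certificate for $A\times\tau$. Otherwise consider
\[b_2F_1+b_1F_2=(a_1b_2+a_2b_1)+(b_2r_1+b_1r_2).\]
The first bracket is a nonempty sum of terms of weight $0$ on $\tau$, with sign $1$
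on $A_1$ and $-1$ on $A_2$. Dividing by one of these terms gives the certificate.
\end{proof}

\section{Real Tropical Bases}\label{sec:basis}

We begin with the main theorem, a converse of Lemma~\ref{lem:admissible} inside
any ideal. As in P\'olya's theorem and in \cite{ET}, high powers are used to
control unwanted terms. Here this has to be done on many cells and in many
orthants at once.

\begin{theorem}\label{teo:main}
Let $U\subseteq\TR^n$ be an admissible set that is disjoint from $\T(I)$. Then
some $F\in I$ is positive at every point of $U$. In particular,
$\T(F)\cap U=\emptyset$.
\end{theorem}
\begin{proof}
Choose finitely many affine functions $\ell_i(w)=c_i+\langle u_i,w\rangle$, with
$c_i\in\Q$ and $u_i\in\Z^n$, whose hyperplane arrangement $\Sigma$ refines
$\Sigma_I$, and such that $U$ has a constant fiber $U(\tau)$ over each cell $\tau$
of $\Sigma$. In this proof, cells are cells of $\Sigma$. Since $U$ is open,
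\begin{equation}\label{eq:open}
U(w)\subseteq U(\tau)\quad\text{for all }w\in\overline\tau.
\end{equation}
The polynomial $Q=\prod_i(1+t^{2c_i}x^{2u_i})$ is positive on all of $\TR^n$. Put
\[\varphi(w)=v_w(Q)=\sum_i\bigl(\ell_i(w)-|\ell_i(w)|\bigr).\]

Let $Z\subseteq\R^n$ be a closed union of cells. A \emph{witness} for $Z$ is a
triple $(k,P,N)$, with $k\geq1$ an integer and $P,N\in R$, such that:
\begin{itemize}
\item[(i)] $P-N\in I$;
\item[(ii)] $P$ is positive on $U$, and $v_w(P)=k\varphi(w)$ for all $w$;
\item[(iii)] $v_w(N)\geq k\varphi(w)$ for all $w$, with strict inequality for
$w\notin Z$.
\end{itemize}
The triple $(1,Q,Q)$ is a witness for $\R^n$. Take a set $Z$ with as few cells as
possible that has a witness $(k,P,N)$. If $U(\tau)=\emptyset$ for every maximal
cell $\tau$ of $Z$, then by \eqref{eq:open} no point of $U$ lies over $Z$, and
$F=P-N$ proves the theorem. So assume that $A=U(\tau)$ is nonempty for some maximal
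cell $\tau$ of $Z$. We reach a contradiction by building a witness for the closed
set $Z\setminus\tau$.

We need two observations. The first is the following.
\begin{itemize}
\item[(a)] Suppose $N$ satisfies (iii), $m$ is a term of $N$, and the function
$\psi_m(w)=v_w(m)-k\varphi(w)$ vanishes somewhere on $\tau$. Then its zero set is
exactly $\overline\tau$.
\end{itemize}
Indeed, $\psi_m$ is nonnegative, and it is an affine function plus
$k\sum_i|\ell_i|$. So it is convex, and affine on each cell. Its zero set is
therefore closed, convex and a union of cells. No $\ell_i$ takes both signs on
that set, for otherwise $\psi_m$ would not be affine on some segment inside it.
Hence the zero set is the closure of one cell. It contains $\tau$ and lies in $Z$,
so it is $\overline\tau$ by maximality. The second observation is this.
\begin{itemize}
\item[(b)] Suppose $P$ satisfies (ii), all terms of $M\in R$ have sign $1$ on $A$,
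and $v_w(M)\geq k\varphi(w)$ for all $w$, strictly for $w\notin\overline\tau$. Then
$P+M$ satisfies (ii).
\end{itemize}
This is clear for $w\notin\overline\tau$. For $w\in\overline\tau$, positivity
follows from \eqref{eq:open}. The equality $v_w(P+M)=k\varphi(w)$ holds on $\tau$
because $A\neq\emptyset$, and then on $\overline\tau$ by continuity.

\smallskip
\emph{Step 1. We may assume that every term $m$ as in {\rm(a)} has constant sign on
$A$.} Let $A$ be a coset of the subgroup $H$, and put $q=|H|$. A term has constant
sign on $A$ if and only if its monomial is invariant under the substitutions
$x\mapsto hx$, $h\in H$. Let $e_j$ be the $j$-th elementary symmetric function of
the polynomials $N(hx)$, $h\in H$. Then
\[P^q-N'=\prod_{h\in H}\bigl(P(x)-N(hx)\bigr)\in I,\qquad\text{where }
N'=\sum_{j=1}^q(-1)^{j-1}P^{q-j}e_j.\]
Since $v_w(e_j)\geq jv_w(N)$, the triple $(qk,P^q,N')$ is a witness for $Z$.
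Suppose that a term of $N'$ has weight $qk\varphi(w)$ at some $w\in\tau$. Its
monomial is the product of a monomial of some $e_j$ and of monomials of $P$ that
are initial at $w$. The former is $H$-invariant because $e_j$ is. The latter are
$H$-invariant because $P$ is positive on $A\times\tau$. So the new witness has the
required property, and we rename it $(k,P,N)$.

\smallskip
\emph{Step 2. We may assume that this constant sign is $1$.} Write
$N=N_+-N_-+N_0$, where $N_+-N_-$ is the sum of the terms as in (a), and all terms
of $N_+$ and $N_-$ have sign $1$ on $A$. By (a) and (b), the triple
$(k,P+N_-,N_++N_0)$ is a witness for $Z$. So we may assume that $N=N_++N_0$. Note
that $v_w(N_0)>k\varphi(w)$ both on $\tau$ and outside $Z$. If $N_+=0$ we already
have a witness for $Z\setminus\tau$, so assume $N_+\neq0$.

\smallskip
\emph{Step 3. Removing $\tau$.} By Lemma~\ref{lem:certificate} there is a
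certificate $1+f+r$ for $A\times\tau$. For each term $m$ of $N_+$, the function
$\psi_m$ is a maximum of finitely many affine functions, and
$\{\psi_m\leq0\}=\overline\tau$. By Hoffman's bound \cite{Hoffman}, the distance
to a nonempty polyhedron is at most a constant times the largest violation of its
defining inequalities. Hence there is $c>0$ with
\[v_w(N_+)\geq k\varphi(w)+c\,\dist(w,\overline\tau)\quad\text{for all }w.\]
The weights of the terms of $f$ and $r$ are affine functions that are nonnegative
on $\overline\tau$. So they are at least $-C\dist(w,\overline\tau)$ for some $C>0$.
Fix an integer $j>C/c$. Then $N_+^jf$ and $N_+^jr$ have weight at least
$jk\varphi$ everywhere, and strictly more outside $\overline\tau$. For $N_+^jr$ the
inequality is also strict on $\tau$. Put
\[P'=P^j+N_+^jf,\qquad N'=(N^j-N_+^j)-N_+^jr.\]
We check that $(jk,P',N')$ is a witness for $Z\setminus\tau$. Condition (i) holds
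because
\[P'-N'=(P^j-N^j)+N_+^j(1+f+r).\]
Condition (ii) follows from (b), applied to $P^j$ with $jk$ in place of $k$. For
(iii), we have just dealt with $N_+^jr$, and
\[N^j-N_+^j=N_0\,(N^{j-1}+N^{j-2}N_++\cdots+N_+^{j-1})\]
has weight at least $jk\varphi$, and strictly more on $\tau$ and outside $Z$.
\end{proof}

\begin{corollary}\label{cor:orthant}
For each $\sigma\in\Sg^n$ there is one polynomial $F_\sigma\in I$ such that
$\T(F_\sigma)$ and $\T(I)$ coincide in the orthant $\{\sigma\}\times\R^n$.
\end{corollary}
\begin{proof}
The complement of $\T(I)$ in that orthant is open and polyhedral by
Lemma~\ref{lem:certificate}. Its fibers have at most one element, so it is
admissible.
\end{proof}

By \cite[Proposition 2.2]{SW}, the positive orthant of $\T(I)$ is the positive part
of the tropical variety in the sense of Speyer and Williams. So, in the language
of \cite{BLS}, every ideal over $\K$ has a positive-tropical generating set with a
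single element.

To compare $\T(I)$ with the real points we use the theorem of Einsiedler and
Tuncel \cite{ET}, in the form in which it is used in \cite[Section 2]{SW}: an ideal
of $\R[x_1^{\pm1},\ldots,x_n^{\pm1}]$ contains a nonzero polynomial with
nonnegative coefficients if and only if none of its initial ideals, for weights
$u\in\R^n$, has a zero in $\R_{>0}^n$.

\begin{theorem}\label{teo:existence}
The following are equivalent.
\begin{enumerate}
\item $I$ admits a real tropical basis.
\item $\trop(\V(I))=\T(I)$.
\item For every $w\in\R^n$ and every zero $a\in(\R^*)^n$ of $I_w$, the point
$(s(a),w)$ lies in $\trop(\V(I))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). If (2) holds, then the polynomials of
Corollary~\ref{cor:orthant}, together with generators of $I$, form a real tropical
basis.

If $a$ is a zero of $I_w$, then for every nonzero $F\in I$ the polynomial $F_w$ has
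terms of both signs at $s(a)$. So $(s(a),w)\in\T(I)$, and (2) implies (3).

Assume (3). Since $\T(I)$ is polyhedral and $\trop(\V(I))$ is closed, it suffices
to treat points $(\sigma,w)\in\T(I)$ with $w\in\Q^n$. Every nonzero element of
$I_w$ is a sum $\sum_i(G_i)_w$ with nonzero $G_i\in I$, so it is the residue
polynomial of $\sum_it^{-v_w(G_i)}G_i\in I$. Hence no nonzero element of $I_w$ has
all its terms of sign $1$ at $\sigma$. By the theorem of Einsiedler and Tuncel,
applied after the substitution $x\mapsto\sigma x$, some $(I_w)_u$ has a real zero
of sign $\sigma$. This ideal is $I_{w+\varepsilon u}$ for all small
$\varepsilon>0$. By (3), $(\sigma,w+\varepsilon u)\in\trop(\V(I))$, and we let
$\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $I$ be radical. Suppose that, for every $w$, each orthant of $(\R^*)^n$ that
contains a zero of $I_w$ contains a smooth point of the scheme defined by $I_w$.
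Then $I$ admits a real tropical basis. Moreover, a finite intersection of ideals
that admit real tropical bases also admits one.
\end{corollary}
\begin{proof}
If $a\in(\R^*)^n$ is a smooth point of the scheme of $I_w$, then
$(s(a),w)\in\trop(\V(I))$ by Hensel lifting \cite[Section 3]{RT} (see
\cite{Vinzant} for constant coefficients). So condition (3) holds. For the last
claim, products of positive polynomials are positive, so
$\T(I\cap I')\subseteq\T(I)\cup\T(I')$. Hence condition (2) passes to $I\cap I'$.
\end{proof}

This contains the three families of \cite{Tabera}. Initial ideals of linear ideals
are linear. A real radical zero-dimensional ideal is a finite intersection of
linear ideals. In combinatorial patchworking each residue polynomial has affinely
independent exponents, so it has no singular zero in the torus.

\begin{example}
Smoothness of the variety itself is not enough. Let $I=(y-(x-1)^2)$, a parabola
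whose mirror image is considered in \cite{RT}. This ideal is prime and real
radical. The ideal $I_{(0,1)}=((x-1)^2)$ vanishes at $(1,-1)$, but no point of
$\V(I)$ has $y<0$. So $I$ has no real tropical basis.
\end{example}

\section{The Size of a Real Tropical Basis}\label{sec:size}

We first count the polynomials needed to cut out $\T(I)$, and then impose that
they generate the ideal.

\begin{definition}
Let $\kappa(I)$ be the least $r$ such that $\T(I)=\bigcap_{i=1}^r\T(F_i)$ for some
$F_1,\ldots,F_r\in I$. For $W\subseteq\Sg^n$, the \textbf{covering number}
$\cov(W)$ is the least number of cosets whose union is $W$. Put
\[\cov(I)=\max_{\tau\in\Sigma_I}\cov(W_\tau),\qquad
D(n)=\max_{W\subseteq\Sg^n}\cov(W).\]
\end{definition}

In complexity theory, $\cov(W)$ is the size of the smallest \emph{DNF of parities}
that computes the indicator function of $W$. Cohen and Shinkar \cite{CS} proved
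that there are absolute constants $C_1,C_2>0$ such that, for $n\geq2$,
\begin{equation}\label{eq:CS}
C_1\frac{2^n}{n\log n}\leq D(n)\leq C_2\frac{2^n}{n}.
\end{equation}

\begin{theorem}\label{teo:kappa}
The number $\kappa(I)$ is the least number of admissible sets whose union is
$\TR^n\setminus\T(I)$. In particular, it depends only on the set $\T(I)$. If $I$ is
a proper ideal of dimension $d$, then
\[\cov(I)\leq\kappa(I)\leq(d+1)\cov(I)\qquad\text{and}\qquad
\kappa(I)\leq\sum_{k=0}^dD(n-k).\]
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:admissible} and
Theorem~\ref{teo:main}. Looking at a single fiber gives $\cov(I)\leq\kappa(I)$.

Let $\Omega$ be the union of the cells of $\Sigma_I$ of dimension greater than $d$.
It is an open set. The projection of $\T(I)$ to $\R^n$ is a union of cells, and it
lies in the usual tropical variety of $I$, which has dimension $d$
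\cite[Section 3.3]{MS}. So $\Sg^n\times\Omega$ is disjoint from $\T(I)$.

For a cell $\tau$, let $O_\tau$ be the set of points that are strictly closer to
$\overline\tau$, in the maximum norm, than to every closed cell that does not
contain $\tau$. This is an open polyhedral set containing $\tau$. Distinct cells of
the same dimension give disjoint sets. Every point of $O_\tau$ lies in a cell
$\rho$ with $\tau\subseteq\overline\rho$, and then $W_\tau\subseteq W_\rho$ because
$\T(I)$ is closed. So $W_\tau\times O_\tau$ is disjoint from $\T(I)$.

For $0\leq k\leq d$, let $c_k$ be the least positive integer that bounds
$\cov(W_\tau)$ for all cells $\tau$ of dimension $k$. Write each such $W_\tau$ as
$A_{\tau,1}\cup\cdots\cup A_{\tau,c_k}$, where each piece is empty or a coset. The
sets
\[U_{k,j}=(\Sg^n\times\Omega)\ \cup\bigcup_{\dim\tau=k}A_{\tau,j}\times O_\tau,
\qquad 0\leq k\leq d,\quad 1\leq j\leq c_k,\]
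are admissible, and their union is the complement of $\T(I)$. Hence
$\kappa(I)\leq c_0+\cdots+c_d$. Clearly $c_k\leq\cov(I)$. By
Lemma~\ref{lem:certificate}, $W_\tau$ is the preimage of a subset of
$\Sg^n/H_\tau\cong\Sg^{n-k}$, so also $c_k\leq D(n-k)$.
\end{proof}

\begin{example}
If $I$ is zero-dimensional, then $\kappa(I)=\cov(I)$. Since $D(2)=2$, two
polynomials cut out the real tropicalization of any finite subset of $(\K^*)^2$.
For the five points treated in \cite[Section 3]{Tabera}, the construction given
there uses six.
\end{example}

\begin{corollary}\label{cor:worst}
Every ideal satisfies $\kappa(I)\leq6D(n)=O(2^n/n)$. For each $n\geq2$ there is a
real radical zero-dimensional ideal with $\kappa(I)=D(n)$.
\end{corollary}
\begin{proof}
The function $D$ is nondecreasing, and we claim that $D(k+3)\geq2D(k)$. Take
$W\subseteq\Sg^k$ with $\cov(W)=D(k)$, and a set $Y\subseteq\Sg^3$ of four elements
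that is not a coset. A coset inside $W\times Y$ projects to a coset inside $Y$, so
it meets at most two of the four slices $W\times\{y\}$. In any covering, each slice
is met by at least $D(k)$ cosets. This proves the claim. Therefore
\[\sum_{k=0}^nD(n-k)\leq3D(n)\left(1+\tfrac12+\tfrac14+\cdots\right)=6D(n),\]
and Theorem~\ref{teo:kappa} gives the upper bound. (For $I=R$ we have
$\kappa(I)=1$.)

Now take $W\subseteq\Sg^n$ with $\cov(W)=D(n)$. As $D(n)\geq2$, the set
$V=\Sg^n\setminus W\subseteq(\K^*)^n$ is nonempty. Its ideal $I$ is real radical
and zero-dimensional, so $\T(I)=\trop(V)=V\times\{0\}$. Thus
$\kappa(I)=\cov(W)$.
\end{proof}

Asking the polynomials to generate $I$ costs at most one element beyond the obvious
lower bound.

\begin{theorem}\label{teo:generators}
Suppose that $I$ admits a real tropical basis. Let $\mu$ be the least number of
generators of $I\subseteq R$, and put $r=\max\{\mu,\kappa(I)\}$. Then the smallest
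real tropical basis of $I$ has $r$ or $r+1$ elements. If $r>n$, it has exactly $r$.
\end{theorem}
\begin{proof}
Every basis has at least $r$ elements. Allowing repetitions, choose generators
$G_1,\ldots,G_r$ of $I$, and nonzero $F_1,\ldots,F_r\in I$ that cut out $\T(I)$.
Let $Q=t^{-1}(1+\sum m^2)$, where $m$ runs over the quotients of a term of some
$G_j$ or $G_j^2$ by a term of some $F_i^2$. Then $Q$ is positive everywhere, and
$v_w(Q)<\min\{0,2v_w(m)\}\leq v_w(m)$ for every such $m$. So, at every $w$, the
weight of $QF_i^2$ is smaller than the weights of all $G_j$ and $G_j^2$. For any
$c_{ij}\in\Q$, the polynomial
\[F_i'=G_i+QF_i^2+\sum_{j=1}^rc_{ij}G_j^2\in I\]
is therefore positive outside $\T(F_i)$. Hence $F_1',\ldots,F_r'$ cut out $\T(I)$.

Let $I'$ be the ideal they generate. Since $I=I'+I^2$, the ideal $I/I'$ of $R/I'$
equals its square. By Nakayama's lemma it is generated by an idempotent $e$. Adding
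a lift of $e$ gives a basis with at most $r+1$ elements.

Suppose that $r>n$. Over the algebraic closure of $\K$, consider the pairs $(x,c)$
such that $x$ is a point of the torus that is not a zero of $I$, and $c=(c_{ij})$
satisfies $F_1'(x)=\cdots=F_r'(x)=0$. For each such $x$ these are $r$ independent
affine conditions on $c$. So the pairs form a set of dimension
$n+r^2-r<r^2$, and some rational $c$ occurs in no pair. For this $c$ we have
$I\subseteq\sqrt{I'}$. Then the idempotent $e$ is nilpotent, so $e=0$ and $I'=I$.
\end{proof}

\begin{example}
The extra element may be needed. The ideal $I=(x^2-x+1)$ contains $x^4+x^2+1$, so
$\T(I)=\emptyset$ and $\mu=\kappa(I)=1$. But the real tropical hypersurface of any
single generator of $I$ is nonempty.
\end{example}

\begin{remark}\label{rem:fields}
We may replace $\K$ by any real closed field with a nontrivial real valuation that
is compatible with the order. One fixes a section $\gamma\mapsto t^\gamma>0$ of the
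valuation, takes the constant terms of halfspaces and the point $w_0$ of
Lemma~\ref{lem:certificate} over the value group, and lifts the residues $\gamma_u$
to units. The proofs of Theorem~\ref{teo:main}, of the equivalence of (1) and (2)
in Theorem~\ref{teo:existence}, and of the results of this section are otherwise
unchanged. That the residue field is archimedean matters only for condition (3) of
Theorem~\ref{teo:existence} and its corollary.
\end{remark}

\section{Linear Ideals}\label{sec:linear}

The circuits of a linear ideal form a real tropical basis \cite{Tabera}. For a
generic affine space of dimension about $n/2$, their number is of order
$2^n/\sqrt n$. Section~\ref{sec:size} lowers this to $O(2^n/n)$. We now show that
the base $2$ of the exponential cannot be lowered.

We need a form of the isolation lemma for faces of higher dimension. The case $r=1$
goes back to \cite{MVV,KS}.

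\begin{lemma}\label{lem:isolation}
Let $X\subseteq\Z^N\cap[-L,L]^N$ be nonempty, let $r\geq1$, and choose $e$
uniformly in $\{1,\ldots,M\}^N$. The probability that the minimizers of
$\langle e,\cdot\rangle$ on $X$ span an affine space of dimension at least $r$ is
at most $(2LN/M)^r$.
\end{lemma}
\begin{proof}
If the event occurs, there is a projection $\pi$ onto $r$ of the coordinates such
that the image of the minimizers spans $\R^r$ affinely. Fix $\pi$ and the other
$N-r$ entries of $e$. For $z\in\pi(X)$, let $g(z)$ be the least contribution of
these other coordinates to $\langle e,x\rangle$, among the $x\in X$ with
$\pi(x)=z$. The image of the minimizers is the set of minimizers of
$g(z)+\langle\pi(e),z\rangle$. Its convex hull is thus a full-dimensional cell of
the regular subdivision induced by $g$, and this cell determines $\pi(e)$. Such
cells are lattice polytopes in $[-L,L]^r$ with disjoint interiors, so there are at
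most $r!(2L)^r$ of them. The probability is therefore at most
$\binom Nr r!(2L)^r/M^r$.
\end{proof}

We also use Natarajan's lemma (\cite{Natarajan}; see \cite[Lemma 29.4]{SB}), in the
following form. Let $T$ be a set of words of length $B$ over an alphabet of
$\nu$ letters. If $|T|>(B\nu^2)^k$, then the projection of $T$ onto some $k$
positions contains a product of $k$ sets of two letters.

\begin{theorem}\label{teo:linear}
For every $\varepsilon\in(0,1)$ and all large $n$, there is an ideal $I$ in $n$
variables, generated by affine linear polynomials with rational coefficients, such
that $\kappa(I)\geq(2-\varepsilon)^n$. In particular, every real tropical basis of
$I$ has at least $(2-\varepsilon)^n$ elements.
\end{theorem}
\begin{proof}
Let $V$ be an affine space defined over $\Q$ with ideal $I$, and let
$W\subseteq\Sg^n$ be the set of signs of the orthants that its real points miss.
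Its points over $\K$ miss the same orthants, since $\K$ is real closed. So $W$ is
the fiber over $0$ of the complement of $\trop(\V(I))=\T(I)$, and
$\kappa(I)\geq\cov(W)$.

Fix $h\geq1$ and put $\nu=\binom{2h}{h}$. For $n=2hB+1$ and $B\to\infty$, we
construct $V$ with $\cov(W)\geq\nu^B2^{-o(n)}$. This suffices, because
$\nu^{1/(2h)}\to2$ as $h\to\infty$, and other values of $n$ are reached by adding
fewer than $2h$ free coordinates, which does not lower $\cov(W)$.

\smallskip
\emph{One block.} Choose rational affine functions $\ell_1,\ldots,\ell_{2h}$ and a
rational linear function $c$ on $\R^h$, in general position. For each $h$-subset
$S$ of $\{1,\ldots,2h\}$, let $y_S$ be the common zero of the $\ell_i$ with
$i\in S$. Then $\ell_i(y_S)\neq0$ for $i\notin S$, and
\[c=c(y_S)+\sum_{i\in S}\lambda_{S,i}\,\ell_i,\qquad\lambda_{S,i}\neq0.\]
Define $\sigma_S\in\Sg^{2h}$ by taking the sign of $\lambda_{S,i}$ for $i\in S$,
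and the sign of $\ell_i(y_S)$ for $i\notin S$. The points $y_S$ are distinct, and
so are the vectors $\lambda_S\in\Q^{2h}$, extended by zeros. Hence we can choose
$u\in\Z^{2h}$ and an integral linear function $\beta$ on $\R^h$ such that the
numbers $\alpha_S=\langle u,\lambda_S\rangle$ are distinct integers, and so are the
numbers $\beta_S=\beta(y_S)$. Let $L$ bound all $|\alpha_S\beta_{S'}|$. These data
depend only on $h$.

\smallskip
\emph{Choice of a quadratic function.} For a word $\bS=(S_1,\ldots,S_B)$ of
$h$-subsets, put
\[\sigma(\bS)=(1,\sigma_{S_1},\ldots,\sigma_{S_B})\in\Sg^n,\qquad
\Phi(\bS)=(\alpha_{S_a}\beta_{S_b})_{a<b}\in\Z^N,\]
where $N=\binom B2$. The sum $\sum_ac(y_{S_a})$ takes at most $(B+1)^\nu$ values.
So it has a constant value $\gamma$ on a set $Y$ of at least $\nu^B/(B+1)^\nu$
words. For each coset $A\subseteq\Sg^n$, let
$Y_A=\{\bS\in Y\mid\sigma(\bS)\in A\}$.

Put $k=\lceil n^{3/4}\rceil$, $r=\binom k2$ and $M=2^k$. Given
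$e=(e_{ab})\in\{1,\ldots,M\}^N$, let $q(\bS)=\langle e,\Phi(\bS)\rangle$, and let
$T_A$ be the set of minimizers of $q$ on $Y_A$. There are at most $2^{n(n+1)}$
cosets, and $2^{n(n+1)}(2LN/M)^r<1$ for large $n$, since $kr$ has order $n^{9/4}$.
By Lemma~\ref{lem:isolation}, we can fix $e$ so that $\Phi(T_A)$ has affine
dimension less than $r$ for every coset $A$.

We claim that
\begin{equation}\label{eq:few}
|T_A|\leq(B\nu^2)^k\quad\text{for every coset }A.
\end{equation}
Otherwise the projection of $T_A$ onto some $k$ positions contains a product of
pairs. Identify this product with $\{0,1\}^k$, with coordinates $z_a$. For two of
these positions $a<b$, the function $\alpha_{S_a}\beta_{S_b}$ is a nonzero multiple
of $z_az_b$ plus an affine function of $z$. So these $r$ coordinates of $\Phi$ and
the constant $1$ are linearly independent on $T_A$. This contradicts the choice of
$e$.

The integer function $q$ takes at most $2LNM+1$ values. So it has a constant value
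$q_0$ on a set $Y_0\subseteq Y$ with $|Y_0|\geq|Y|/(2LNM+1)$.

\smallskip
\emph{The affine space.} Let $\eta>0$ be a small rational number. For
$y=(y^1,\ldots,y^B)\in(\R^h)^B$, put $C(y)=\sum_ac(y^a)$. Let $V$ be parametrized
by
\begin{align*}
x_0&=\gamma+\eta\left(q_0-\tfrac12\right)-C(y),\\
x_{a,i}&=\ell_i(y^a)-\eta\,u_i\sum_{b>a}e_{ab}\,\beta(y^b),
\qquad 1\leq a\leq B,\quad 1\leq i\leq2h.
\end{align*}
We claim that, if $\eta$ is small enough, then for all $\bS\in Y$
\begin{equation}\label{eq:threshold}
\sigma(\bS)\in W\quad\Longleftrightarrow\quad q(\bS)\geq q_0.
\end{equation}

Fix $\bS\in Y$. The following three statements hold for $\eta=0$, and hence for
small $\eta$. The functions $x_{a,i}$ with $i\in S_a$ are affine coordinates on
$(\R^h)^B$, with origin $y^*=(y_{S_1},\ldots,y_{S_B})+O(\eta)$. The coefficients of
$C$ in these coordinates have the signs prescribed by $\sigma(\bS)$. The remaining
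$x_{a,i}$ have the prescribed signs at $y^*$. It follows that the region where all
the $x_{a,i}$ have the prescribed signs is nonempty, and that the infimum of $C$ on
it is $C(y^*)$. So $\sigma(\bS)\in W$ if and only if $x_0(y^*)\leq0$.

At $y=y^*$ we have $\ell_i(y^a)=\eta u_i\sum_{b>a}e_{ab}\beta(y^b)$ for
$i\in S_a$, and so
\[c(y^a)=c(y_{S_a})+\eta\,\alpha_{S_a}\sum_{b>a}e_{ab}\,\beta(y^b).\]
Summing over $a$ gives $C(y^*)=\gamma+\eta\,q(\bS)+O(\eta^2)$. Therefore
\[x_0(y^*)=\eta\left(q_0-\tfrac12-q(\bS)\right)+O(\eta^2),\]
which proves \eqref{eq:threshold}.

\smallskip
\emph{Counting.} By \eqref{eq:threshold}, $\sigma(\bS)\in W$ for all $\bS\in Y_0$.
If a coset $A$ is contained in $W$, then $q\geq q_0$ on $Y_A$, again by
\eqref{eq:threshold}, so $Y_0\cap Y_A\subseteq T_A$. With \eqref{eq:few} we obtain
\[\cov(W)\geq\frac{|Y_0|}{(B\nu^2)^k}\geq
\frac{\nu^B}{(B+1)^\nu\,(2LNM+1)\,(B\nu^2)^k}=\nu^B\,2^{-O(n^{3/4}\log n)}.
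\qedhere\]
\end{proof}

\end{document}
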